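# Coupled $\pi K,\eta K$ scattering amplitudes from the spectrum of a single finite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupled-channel amplitudes are usually obtained from lattice QCD by fitting a parameterized $K$-matrix, truncated to a few partial waves, to finite-volume energy levels. We show that for analytic amplitudes neither the parameterization nor the truncation is needed. Given the two-body quantization condition, the levels of one periodic box of side $L$, in an arbitrarily narrow fixed range of energy and total momentum, determine the amplitude for any number of spinless two-body channels at every scattering angle. The only ambiguity is one sign per channel. If the levels are known to accuracy $\epsilon$, the error for $N$ channels is at most $C(L^{N+5}\epsilon+e^{-L})^\theta$ with $\theta>0$, and a bound of the same form holds for resonance poles and residues. When only $S$, $P$ and $D$ waves scatter, the $\pi K$ and $\eta K$ phase-shifts and inelasticities follow from explicit sums over rest-frame levels. The results are analytic and asymptotic in $L$, and no new lattice data are presented.

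---

Most excited hadrons decay into more than one final state, so their properties must be inferred from coupled-channel scattering amplitudes. Lattice QCD reaches these amplitudes through the discrete spectrum in a periodic box. Lüscher's relation between the two [1] has been extended to moving frames, unequal masses [2] and coupled channels [3]. Each level, however, supplies one real equation, while the amplitude at that energy contains several unknowns in each of infinitely many partial waves.

In the first application to QCD, Wilson, Dudek, Edwards and Thomas [4] obtained $\pi K,\eta K$ amplitudes at $m_\pi=391$ MeV. They kept $\ell\le2$, fitted $K$-matrix forms to the levels, and tested the outcome by trying a finite list of alternative forms. This remains the standard procedure [5], and its residual freedom matters. The fits of Ref. [4] contain a virtual bound-state, whereas a Roy–Steiner analysis at the same pion mass finds a broad $\kappa$ resonance [6].

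Several ways to reduce this freedom have been studied. For two $S$-wave channels one may tune three volumes to share an energy [7,8]. Berkowitz *et al.* [9] observed that one box cannot fix the $S$-matrix at a given energy. They also showed that the sign of a transition amplitude is undetermined separately in each symmetry sector, and suggested that moving frames would be needed to recover observables. Salg *et al.* [10] replace the parameterization by a Bayesian prior and Nevanlinna–Pick continuation. Guo and Lee [11] use a smooth sum over levels, which gives the sum of the phase-shifts but not the inelasticity. Spectral-function methods [12] require higher-point correlation functions. We know of no earlier proof that the energies of one volume determine an untruncated coupled-channel amplitude.

Here we show that they do, with an error that falls exponentially in $L$. The information lies in the oscillating part of the level density. A pair of mesons which scatters, travels around the box and scatters again produces an oscillation whose frequency is its travel time. Different channels and different windings have different travel times, so a Fourier filter separates them, and the strength of each oscillation is a product of on-shell amplitudes.

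The ingredients have a long history. Periodic-orbit expansions of a multiple-scattering determinant go back to Berry [13], and were applied to an inverse problem on graphs by Gutkin and Smilansky [14]. Winding terms have been studied as finite-volume corrections to masses and smeared spectral densities [15]. Our filter is the sinc–Gauss kernel of sampling theory [16]. What is new is the inversion of the coupled-channel quantization condition and its error bounds.

The manuscript is arranged as follows. Section I states our assumptions, and Section II expands the quantization condition in windings. Section III extracts a single term of that expansion from the levels. Section IV treats the rest frame and then moving frames, presents our main result, and turns to resonance poles. We summarize in Section V. Three appendices contain the supporting estimates.

## I. Calculation details

We use units in which the lightest mass is one, and $E$ always denotes the center-of-momentum energy. There are $N$ open channels $a$, each containing two spinless particles with masses $m_a\ge m_a'$. The thresholds $m_a+m_a'$ are distinct. The momentum in channel $a$ is $k_a(E)$, and we write

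$$\rho_a=\frac{2k_a}{E},\qquad \alpha_a=\frac12\Big(1+\frac{m_a^2-m_a'^2}{E^2}\Big).$$

We work in a small closed disc $\mathbb D=\{|E-E_c|\le R\}$, with $E_c$ real and $E_c-R$ above these thresholds and with no other channel open. The concentric disc of radius $R/16$ is called $\mathbb D_0$.

We call a $t$-matrix **admissible** if each $t^{(\ell)}(E)$ is a symmetric $N\times N$ matrix, holomorphic on $\mathbb D$, with

$$\|t^{(\ell)}(E)\|\le B\,e^{-\beta\ell},\tag{1}$$

and if $S^{(\ell)}=1+2i\sqrt\rho\,t^{(\ell)}\sqrt\rho$ is unitary for real $E$. Here $B$ and $\beta$ are fixed positive numbers. In a channel with $m_a=m_a'$ we also require that only waves of one given parity couple, as Bose symmetry or $G$-parity ensures for $\pi\pi$ and $K\bar K$. We set $\nu_a=2$ for such a channel and $\nu_a=1$ otherwise.

Equation (1) expresses analyticity in a Lehmann ellipse. Let $\mathcal E(s)$ be the filled ellipse with foci $\pm1$ and semi-major axis $\cosh s$, on which $|P_j|\le e^{sj}$. The full amplitude

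$$f_{ab}(E,x)=\sum_\ell(2\ell+1)\,t^{(\ell)}_{ab}(E)\,P_\ell(x),\tag{2}$$

with $x$ the cosine of the scattering angle, is then holomorphic and bounded on $\mathbb D\times\mathcal E(\beta/2)$. All the $K$-matrix forms of Ref. [4] are admissible on a small enough disc.

In a frame with total momentum $\vec P\in\frac{2\pi}{L}\mathbb Z^3$ the quantization condition [1–3] is

$$D(E)\equiv\det\big[1+i\rho\,t\,(1+i\mathcal M)\big]=0.\tag{3}$$

The indices are $(a,\ell,m)$, and $\mathcal M$ is Lüscher's matrix, diagonal in channels and Hermitian for real $E$. We consider frames with $|\vec P|\le P_{\max}$, where $P_{\max}>0$ is arbitrary but fixed.

To give a meaning to the untruncated determinant we keep $\ell\le\ell_{\max}=\lfloor\lambda L\rfloor$. Here $0<\lambda\le\beta k_{\min}/32$, with $k_{\min}=\min_{a,\mathbb D}|k_a|$. Every partial wave is thus included as $L$ grows, and those omitted are exponentially small. If only finitely many waves scatter, Eq. (3) at large $L$ is exactly the usual truncated condition.

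The matrix $\mathcal M$ has simple poles at the non-interacting energies $E^0_n$, with residues of rank at most the degeneracy. The function

$$Z(E)=D(E)\prod_{E_n^0\in\mathbb D}(E-E_n^0)\tag{4}$$

is therefore holomorphic. Its zeros are the predicted spectrum, including any levels that the interaction leaves unshifted. We say that $t$ **describes the levels $E_n$ to accuracy $\epsilon$** if the zeros of $Z$ and the $E_n$, counted with degeneracy, can be paired so that partners differ by at most $\epsilon$. Points within $\epsilon$ of the boundary of $\mathbb D$ may be left unpaired.

The number $\epsilon$ includes both numerical error and the corrections to Eq. (3), which the finite-volume formalism takes to be $O(e^{-\mu L})$. Like Ref. [4], we take that formalism as input.

Throughout, $L$ is large and $\epsilon\le1/L$. The symbols $C,c,\theta$ denote positive constants which are independent of $L$ and $\epsilon$ and may change from line to line. A prime on a function means $\partial/\partial E$.

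## II. Winding expansion of the quantization condition

### A. Images

Let $\hat\gamma$ stretch vectors along $\vec P$ by the factor $\gamma=\sqrt{1+\vec P^2/E^2}$. For $\vec n\in\mathbb Z^3\setminus\{0\}$ define

$$\vec r_{\vec n}=L\hat\gamma\vec n,\qquad r_{\vec n}=L\sqrt{\vec n^2+(\vec P\cdot\vec n)^2/E^2},\qquad \sigma_{a\vec n}=k_a\frac{r_{\vec n}}{L}+\alpha_a\,\vec P\cdot\vec n .\tag{5}$$

The matrix $\mathcal M$ is defined by the partial-wave expansion of the periodic Helmholtz Green's function [1,2]. For $\operatorname{Im}E>0$, Poisson summation writes this function as

$$\sum_{\vec n}e^{i\alpha_aL\vec P\cdot\vec n}\,\frac{e^{ik_a|\vec x+\vec r_{\vec n}|}}{4\pi|\vec x+\vec r_{\vec n}|}.$$

The term $\vec n=0$ contributes $i$ to $\mathcal M$. For the others, the addition theorem gives

$$\frac{e^{ik|\vec x+\vec r|}}{|\vec x+\vec r|}=\frac{e^{ikr}}{r}\sum_j(2j+1)\,y_j\Big(\frac{i}{kr}\Big)\int\frac{d\hat u}{4\pi}\,e^{ik\hat u\cdot\vec x}P_j(\hat u\cdot\hat r),$$

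where $y_j(z)=\sum_{p=0}^j\frac{(j+p)!}{(j-p)!\,p!}(z/2)^p$ is the Bessel polynomial. Projecting onto spherical harmonics, we obtain $D=\det[1-tG]$, where $G=\rho(\mathcal M-i)$ is diagonal in channels and

$$G_a=\sum_{\vec n\ne0}\frac{2}{E\,r_{\vec n}}\,e^{iL\sigma_{a\vec n}}\,h_{a\vec n},\qquad h_{a\vec n}(\hat u)=\sum_{j\le2\ell_{\max}}(2j+1)\,y_j\Big(\frac{i}{k_ar_{\vec n}}\Big)P_j(\hat u\cdot\hat r_{\vec n}).\tag{6}$$

Here $h_{a\vec n}$ acts on spherical harmonics by multiplication. We have dropped a transposition and phases $i^{\ell-\ell'}$, which do not affect the determinant. In the same basis $t_{ab}$ has the kernel $\bar f_{ab}(E,\hat u\cdot\hat u')/4\pi$, where $\bar f$ is Eq. (2) cut off at $\ell_{\max}$.

For real $E$, $\sigma_{a\vec n}$ is the maximum of $\vec p\cdot\vec n$ over the on-shell momenta $\vec p=\hat\gamma\vec k+\alpha_a\vec P$ with $|\vec k|=k_a$. These momenta form the surface on which the two single-particle energies add up to $\gamma E$. A Lagrange multiplier then gives $\sigma'_{a\vec n}=|\vec n|/(\gamma v_{\rm rel})$, where $v_{\rm rel}<2$ is the difference of the two velocities at the maximum. Thus $L\sigma'$ is a travel time.

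By continuity and homogeneity in $\vec n$, we may take $R$ so small that, on $\mathbb D$ and in all our frames,

$$\operatorname{Re}\sigma'_{a\vec n}\ge\tau_0|\vec n|,\qquad |r_{\vec n}|\ge\tfrac12L|\vec n|,\qquad \hat u\cdot\hat r_{\vec n}\in\mathcal E(\beta/8),\tag{7}$$

for some $\tau_0>0$ and all real unit vectors $\hat u$. Since $\sigma$ is real on the real axis, the first inequality makes Eq. (6) converge for $\operatorname{Im}E>0$.

### B. Closed orbits

We need bounds that are uniform in $\ell_{\max}$. From $(j+p)!/(j-p)!\le[j(j+1)]^p$ we have $|y_j(z)|\le e^{j(j+1)|z|/2}$. Our choice of $\lambda$ then gives

$$|y_j(z)|\le e^{\beta j/8}\qquad\text{for } j\le2\ell_{\max},\quad |z|\le\frac{2}{k_{\min}L}.\tag{8}$$

Only $j\le\ell+\ell'$ contributes to the $(\ell,\ell')$ block of $h_{a\vec n}$, so that block has norm at most $(\ell+\ell'+1)^2e^{\beta(\ell+\ell')/4}$.

Let $Q=\operatorname{diag}(e^{-\beta\ell/2})$. Summing over blocks shows that $Qh_{a\vec n}Q$ has bounded trace norm, while $\|Q^{-1}tQ^{-1}\|\le B$. Hence $D=\det[1-X]$ with $X=Q^{-1}tGQ$, and for $v=\operatorname{Im}E>0$,

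$$\|X\|_1\le\frac CL\sum_{\vec n\ne0}\frac{e^{-\tau_0Lv|\vec n|}}{|\vec n|}\le\frac{C}{L^3v^2}.\tag{9}$$

For $v\ge1/L$ we may therefore expand the logarithm:

$$-\log D=\sum_{p\ge1}\frac1p\operatorname{Tr}X^p=\sum_\Gamma A_\Gamma(E)\,e^{iL\sigma_\Gamma(E)}.\tag{10}$$

An **orbit** $\Gamma$ is a sequence of steps $(a_1,\vec n_1),\dots,(a_p,\vec n_p)$. Its length is $|\Gamma|=\sum_i|\vec n_i|$, its action is $\sigma_\Gamma=\sum_i\sigma_{a_i\vec n_i}$, and its amplitude is

$$A_\Gamma=\frac1p\prod_i\frac{2}{Er_{\vec n_i}}\;\operatorname{Tr}\big[t_{a_pa_1}h_{a_1\vec n_1}t_{a_1a_2}h_{a_2\vec n_2}\cdots t_{a_{p-1}a_p}h_{a_p\vec n_p}\big].\tag{11}$$

Each $A_\Gamma$ is holomorphic on the whole of $\mathbb D$, with $|A_\Gamma|\le(C/L)^p$.

## III. Scattering amplitudes from finite-volume spectra

We now pick one term out of Eq. (10). Fix an orbit with action $\sigma$, a real energy $E_0$, and a disc $|E-E_0|\le2w$ inside $\mathbb D_0$. We call $\sigma$ **isolated with gap $g$**, where $0<g\le\tau_0$, if every orbit $\Gamma$ is of one of two kinds:

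- $\sigma_\Gamma-\sigma$ is independent of $E$, in which case $\Gamma$ is *in phase* with $\sigma$;
- $|\operatorname{Re}(\sigma_\Gamma'-\sigma')|\ge g$ throughout the disc.

By Eq. (7), finitely many orbits are in phase. We denote the sum of their terms $A_\Gamma e^{iL(\sigma_\Gamma-\sigma)}$ by $A_\sigma$.

Let $\bar\tau$ bound $|\sigma'|$ on the disc and put $b=\frac w4\sqrt{g/(g+\bar\tau)}$. Define

$$\Delta(z)=\frac{\sin(gLz/2)}{\pi z}\,e^{-gLz^2/4b},\qquad \Phi(E)=\int_{E_0-w}^{E}\!dE'\,e^{-iL\sigma(E')}\Delta(E'-E_0),$$

and the level sum

$$\Xi[\sigma]=2\pi i\Big[\sum_n\Phi(E_n^0)-\sum_n\Phi(E_n)\Big].\tag{12}$$

Both sums run over $[E_0-w,E_0+w]$. This quantity involves only the masses, the volume and the levels.

**Result 1.** *If an admissible $t$ describes the levels to accuracy $\epsilon$ and $\sigma$ is isolated, then*

$$\big|\,\Xi[\sigma]-A_\sigma(E_0)\big|\le C\big(L^4\epsilon+L^7e^{-gbL/4}\big).\tag{13}$$

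*The constant depends only on the masses and on $\mathbb D,B,\beta,\lambda,P_{\max},g,w,\bar\tau$. The same holds within one row of an irreducible representation (irrep) of the little group, with the projector onto that row inserted in the trace in Eq. (11).*

*Proof.* Write $E-E_0=\xi+iv$ and $\chi=e^{-gbL/4}$. For $|v|\le b$,

$$|\Delta|\le CL\,\exp\Big(\frac{3gbL}{4}-\frac{gL\xi^2}{4b}\Big).\tag{14}$$

By the choice of $b$, this is at most $CL\chi\,e^{-\bar\tau bL}$ when $|\xi|\ge w/2$.

Now $|e^{-iL\sigma}|\le e^{\bar\tau bL}$ for $|v|\le b$, and $|e^{-iL\sigma}|\le e^{-gbL}$ on $v=-b$. So $|\Phi'|\le CL\chi$ on the set

$$U=\{w/2\le|\xi|\le w,\ |v|\le b\}\;\cup\;\{|\xi|\le w,\ v=-b\}.$$

This set is connected and contains $E_0-w$, so $|\Phi|\le CL\chi$ on $U$.

*From levels to a contour integral.* Appendix A establishes three facts:

1. There are $O(L^3)$ zeros and free energies in $\mathbb D_0$.
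2. All of them satisfy $|\operatorname{Im}E|<1/L$.
3. At distance at least $cL^{-3}$ from them, $|D'/D|\le CL^6$.

We can therefore choose a rectangle with horizontal edges $v=\pm b$ and vertical edges in $3w/5\le|\xi|\le4w/5$, on which $|D'/D|\le CL^6$.

For $|v|\le2/L$ we have $|\Phi'|\le CL$. Replacing levels by zeros in Eq. (12) thus costs $O(L^4\epsilon)$. The points outside the rectangle lie in $U$ and contribute $O(L^4\chi)$. The argument principle gives

$$\Xi=-\oint\Phi\,\frac{D'}{D}\,dE+O(L^4\epsilon+L^4\chi).$$

The lower and vertical edges lie in $U$ and contribute $O(L^7\chi)$. On the upper edge we integrate by parts. The endpoints lie in $U$ and $|\log D|\le1$ there, so Eq. (10) yields

$$\Xi=\sum_\Gamma\int_{v=b}A_\Gamma\,e^{iL(\sigma_\Gamma-\sigma)}\,\Delta\,dE+O(L^4\epsilon+L^7\chi),\tag{15}$$

with the integral running from left to right.

*Long orbits.* On $v=b$ we have $\sum_\Gamma(C/L)^pe^{-\tau_0|\Gamma|bL/2}\le1$. The orbits with $\tau_0|\Gamma|/2>\bar\tau+g$ therefore contribute at most $e^{-(\bar\tau+g)bL}$ to Eq. (10). By Eq. (14) they contribute $O(L\chi)$ to Eq. (15). A finite set of orbits remains, of size independent of $L$.

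*Short orbits not in phase.* If $\operatorname{Re}(\sigma'_\Gamma-\sigma')\ge g$, then $|e^{iL(\sigma_\Gamma-\sigma)}|\le e^{-gbL}$ on the upper edge, and the term is $O(L\chi)$.

If $\operatorname{Re}(\sigma'_\Gamma-\sigma')\le-g$, we move the contour to the lower edge, where the same bound holds. This is allowed because $A_\Gamma$ is holomorphic. On the vertical edges the exponential is at most $e^{\bar\tau bL}$, so they also contribute $O(L\chi)$.

*Orbits in phase.* These give $\int A_\sigma\Delta\,dE$. We split the sine into two exponentials. The part containing $e^{igLz/2}$ is $O(\chi)$ on the upper edge. The other part is $O(\chi)$ on the lower and vertical edges, and moving it there crosses the pole at $E_0$, which supplies exactly $A_\sigma(E_0)$. This proves Eq. (13).

A projector onto an irrep row commutes with $t$, $G$ and $Q$, so every step also applies within that row. ∎

## IV. $\pi K,\eta K$ coupled-channel scattering

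To decide which orbits are isolated we use one observation. The functions $k_a'$ are linearly independent, and so are the functions $(k_a/E^2)'$. Indeed, continue a linear relation down the real axis to the highest threshold that appears in it. Exactly one term diverges there, so its coefficient must vanish.

### A. $S$, $P$ and $D$ waves at rest

At $\vec P=0$ take $\sigma=k_a$. By linear independence, the orbits in phase are the six single steps of unit length in channel $a$. For every other orbit, $\sigma'_\Gamma-\sigma'$ is a non-zero analytic function, and it can vanish only for finitely many short orbits. Hence $\sigma$ is isolated at all but finitely many $E_0$ in $\mathbb D_0$. For $\pi K$ there are no exceptions, because this channel has the larger relative velocity and therefore the shortest travel time.

Only $j=0$ survives in $\operatorname{Tr}[t_{aa}h_{a\vec n}]$. Summing over the levels of all irreps, we find the forward amplitude without any truncation:

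$$f_{aa}(E_0,1)=\frac{E_0L}{12}\,\Xi[k_a]+O(L^5\epsilon+e^{-cL}).\tag{16}$$

Now suppose, as in Ref. [4], that only $\ell\le2$ scatter. The irreps $\Lambda=A_1^+,T_1^-,E^+$ then contain $\ell=0,1,2$ respectively, and we need $c_\ell=\sum_{|\vec n|=1}\langle\ell0|h_{a\vec n}|\ell0\rangle$.

The $j=0$ term gives $6$, and the sum over directions removes $j=2$ and odd $j$. For $j=4$ we use $\langle20|P_4|20\rangle=2/7$ and $2+4P_4(0)=7/2$. This gives $c_0=c_1=6$ and $c_2=6+9\,y_4(i/k_aL)$.

In terms of the phase-shifts and inelasticity, Result 1 becomes

$$\boxed{\;\eta_\ell\,e^{2i\delta_\ell^{a}}=1+\frac{2ik_aL}{c_\ell}\,\Xi^{\Lambda}[k_a]+O(L^5\epsilon+e^{-cL}),\qquad a=\pi K,\ \eta K.\;}\tag{17}$$

All three scattering parameters of each wave are thus given by sums over the levels of one irrep in one volume, with no fit.

### B. Orbits in flight

Higher waves require angular information, which moving frames provide. Let $\vec e_1,\vec e_2,\vec e_3$ be the lattice axes. We consider two types of orbit:

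- (i) one step in each of several distinct channels, each step being one of the $\vec e_i$;
- (ii) the two steps $(a,\vec e_1),(a,\vec e_2)$.

*For these orbits there is an open dense set of real $(E_0,\vec P)$ near which $\sigma$ is isolated with a uniform gap. The orbits in phase are the reorderings of the steps, together with reversals of steps in equal-mass channels.*

To see this, note that by Eq. (7) only finitely many orbits can have $\sigma'_\Gamma$ close to $\sigma'$. For each of them, $\sigma'_\Gamma-\sigma'$ is real-analytic in $(E,\vec P)$. It is either non-zero on an open dense set or identically zero. In the second case we compare orders in

$$\sigma_{a\vec n}=k_a|\vec n|+\alpha_a\vec P\cdot\vec n+\frac{k_a}{2E^2}\frac{(\vec P\cdot\vec n)^2}{|\vec n|}+O(P^4).$$

At order zero, linear independence fixes the total length in each channel. For type (i) this leaves one unit step in each of the same channels. For type (ii) it leaves two unit steps or one step $\pm2\vec e_i$.

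At second order the steps are fixed up to sign, and the step $\pm2\vec e_i$ is excluded. At first order we take $\vec P$ with positive components. Since every $\alpha_a'\le0$, a step can be reversed only if $\alpha'_a=0$, that is, if $m_a=m_a'$. This proves the statement.

A reversal in an equal-mass channel multiplies $e^{iL\sigma}$ by $e^{-iL\vec P\cdot\vec n}=1$. It also conjugates $h_{a\vec n}$ by $(-1)^\ell$, which leaves the trace unchanged because only one parity couples to that channel. Such steps therefore just supply the factors $\nu_a$.

Now take the orbit $(a,\vec e_1),(b,\vec e_2)$, with $a=b$ allowed, and set $P_i/E=\tan\psi_i$. Then

$$r_{\vec e_i}=\frac{L}{\cos\psi_i},\qquad \hat r_{\vec e_1}\cdot\hat r_{\vec e_2}=\sin\psi_1\sin\psi_2 .$$

Because the $h$ are multiplication operators, the trace in Eq. (11) is

$$\int\frac{d\hat u}{4\pi}\frac{d\hat u'}{4\pi}\;\bar f_{ab}(E,\hat u\cdot\hat u')^2\;h_{a\vec e_1}(\hat u)\,h_{b\vec e_2}(\hat u').$$

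This is *linear* in the function $F=\bar f_{ab}^{\,2}=\sum_j(2j+1)F_jP_j$. The two orderings cancel the factor $1/p$, and orthogonality of the $P_j$ gives

$$A_\sigma=\frac{4\nu_a\nu_b\cos\psi_1\cos\psi_2}{E^2L^2}\,V[F],\tag{18}$$

$$V[F]=\sum_{j\le2\ell_{\max}}(2j+1)F_j\;y_j\Big(\frac{i\cos\psi_1}{k_aL}\Big)\,y_j\Big(\frac{i\cos\psi_2}{k_bL}\Big)\,P_j(\sin\psi_1\sin\psi_2).\tag{19}$$

If only waves up to a fixed $\ell_*$ scatter, this is already a solution. Choose $2\ell_*+1$ frames whose values of $\sin\psi_1\sin\psi_2$ tend to distinct limits. Equation (19) is then a linear system whose matrix tends to an invertible Legendre–Vandermonde matrix. It gives $f_{ab}^2$ from the sums $\Xi$ with error $O(L^6\epsilon+e^{-cL})$.

### C. Varying the parameterization

We come to our main result. It compares any two amplitudes that describe the data, whatever their functional form and however many partial waves they contain. Define

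$$\epsilon_L=L^{N+5}\epsilon+e^{-L}.$$

**Result 2.** *Let two admissible $t$-matrices, $t$ and $\tilde t$, describe the same levels of one volume to accuracy $\epsilon$ in the frames $|\vec P|\le P_{\max}$. Then there are signs $s_a=\pm1$ such that*

$$\big|\tilde f_{ab}(E,x)-s_as_b\,f_{ab}(E,x)\big|\le C\,\epsilon_L^{\theta}\tag{20}$$

*for all $a,b$, all $E\in\mathbb D_0$ and all $-1\le x\le1$. The same bound holds for every partial wave. For $N\le2$, the constants $C$ and $\theta$ depend only on the masses and on $\mathbb D,B,\beta,\lambda,P_{\max}$. For $N\ge3$, $C$ may also depend on $t$, but not on $\tilde t$.*

Take $t$ to be the true amplitude and $\epsilon=O(e^{-\mu L})$. Then every admissible fit of that accuracy is exponentially close to it. The signs cannot be removed, since $t_{ab}\to s_as_bt_{ab}$ leaves $D$ unchanged [9].

*Proof.* The amplitudes are bounded, so we may assume that $\epsilon_L$ is small. We use the three continuation estimates (B1)–(B3) of Appendix B.

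*Step 1: the data fix $V$ on a grid.* Fix $a$ and $b$. By Section IV B, Result 1 applies to the orbit $(a,\vec e_1),(b,\vec e_2)$ for $E$ in a real interval $I$ and $\vec P$ in a small cube, both independent of $L$. The level sum is the same for the two amplitudes. With $H=F-\tilde F$, Eq. (18) therefore gives

$$|V[H]|\le C\epsilon_L^\theta$$

at every allowed momentum in the cube.

*Step 2: continuation in the frame.* The polynomial $H$ is bounded on $\mathcal E(\beta/2)$ uniformly in $L$, so its Legendre coefficients obey $|H_j|\le Ce^{-\beta j/2}$. Choose a strip $|\operatorname{Im}\psi_i|<s_0$ on which $|\cos\psi_i|\le2$ and $\sin\psi_1\sin\psi_2\in\mathcal E(\beta/8)$. By Eq. (8), the $j$th term of $V[H]$ is at most $C(2j+1)e^{-\beta j/8}$ there. So $V[H]$ is holomorphic and bounded on the strip, uniformly in $L$.

For each allowed $P_2$, apply (B1) in $P_1$ and then (B2) in $\psi_1$ to reach $\psi_1=\pi/2$. Then do the same in the second variable. Since $y_j(0)=1$, we obtain, for all $|\psi|\le\pi/2$,

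$$\Big|\sum_j(2j+1)H_j\,y_j\Big(\frac{i\cos\psi}{k_bL}\Big)P_j(\sin\psi)\Big|\le C\epsilon_L^\theta .\tag{21}$$

*Step 3: removing the Bessel polynomials.* Appendix C shows that Eq. (21) implies $\|H\|_{L^2[-1,1]}\le C\epsilon_L^\theta$. Since $\partial_xH$ is bounded, the same form of bound holds pointwise. We also have $f-\bar f=O(e^{-cL})$. Thus $f_{ab}^2-\tilde f_{ab}^2=O(\epsilon_L^\theta)$ on $I\times[-1,1]$. By (B2) in each variable, this extends to a closed complex bidisc.

*Step 4: the square root.* Apply (B3) to the two factors $\tilde f_{ab}\mp f_{ab}$, and then (B2) once more. There is a single sign $s_{ab}$, independent of energy and angle, with

$$\tilde f_{ab}-s_{ab}f_{ab}=O(\epsilon_L^\theta)\qquad\text{on }\mathbb D_0\times[-1,1].$$

Suppose that $s_{aa}=-1$. For real $E$, unitarity gives

$$\frac{\rho_a}{2}\int_{-1}^1\big(|f_{aa}|^2+|\tilde f_{aa}|^2\big)\,dx\le\operatorname{Im}\big(f_{aa}+\tilde f_{aa}\big)(E,1)=O(\epsilon_L^\theta).$$

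Both amplitudes are then small on the real interval, and by (B2) on $\mathbb D_0$. We may therefore take $s_{aa}=+1$. This completes the proof for $N\le2$.

*Step 5: signs for $N\ge3$.* Join two channels by an edge when $f_{ab}\not\equiv0$. We must show that the product of the $s_{ab}$ around every cycle is $+1$. It then follows that $s_{ab}=s_as_b$ on each edge, and the sign is immaterial on other pairs. This graph argument is the familiar one for diagonal similarity of matrices [17].

A cycle with a chord splits into two shorter ones, so it suffices to treat a chordless cycle $a_1,\dots,a_p$. Assign steps $\vec n_i\in\{\vec e_1,\vec e_2,\vec e_3\}$ with neighbors distinct, which gives an orbit of type (i).

The estimate leading to Eq. (8) also gives $|y_j-1|\le Cj^2e^{\beta j/8}/L$. Replacing $y_j$ by $1$ thus changes $QhQ$ by $O(1/L)$ in trace norm. It turns $h$ into $4\pi\delta^2(\hat u-\hat r)$ on the retained waves, so that

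$$A_\sigma=\prod_i\frac{2\nu_{a_i}}{Er_{\vec n_i}}\Big[\sum_{\text{cyclic orders}}\ \prod_if_{a_ia_{i+1}}\big(E,\hat r_{\vec n_i}\cdot\hat r_{\vec n_{i+1}}\big)+O(1/L)\Big].$$

For $t$, only the given cycle and its reverse contribute, and they are equal. For $\tilde t$, the other orders are $O(\epsilon_L^\theta)$ by Step 4. Result 1 now gives

$$\Big(1-\prod_is_{a_ia_{i+1}}\Big)\prod_if_{a_ia_{i+1}}=O\big(L^{p+4}\epsilon+L^{-1}+\epsilon_L^\theta\big).$$

Each cosine varies with $\vec P$, and no factor $f$ vanishes identically. We can therefore choose the neighborhood of $(E_0,\vec P)$ so that $\prod_i f$ is bounded away from zero. For small $\epsilon_L$ the product of signs must be $+1$.

Finally, projecting Eq. (20) onto $P_\ell$ gives the bound for each partial wave. ∎

### D. Resonance poles

Suppose that an element $t=t^{(\ell)}_{ab}$ continues meromorphically to a bounded domain $\Omega$ containing $\mathbb D_0$. The route taken by $\Omega$ around the thresholds selects the Riemann sheet. Let $t$ have exactly $r$ poles in $\Omega$, all simple, and let $\tilde t$ have at most $r$, counted with multiplicity. Write $q$ and $\tilde q$ for the monic polynomials vanishing at these poles, and assume that $qt$ and $\tilde q\tilde t$ obey a fixed bound on $\Omega$.

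**Result 3.** *Under the conditions of Result 2, and for small $\epsilon_L$, the poles of $\tilde t$ correspond one-to-one to those of $t$. Their positions agree to $O(\epsilon_L^\theta)$, as do their residues up to the sign $s_as_b$. The constants may depend on $t$ and $\Omega$.*

*Proof.* The function $q\tilde q\,(\tilde t-s_as_bt)$ is holomorphic and bounded on $\Omega$. By Result 2 and (B2), it is $O(\epsilon_L^\theta)$ on compact subsets.

At a pole $E_R$ of $t$ this function equals $-s_as_b\,\tilde q(E_R)\,(qt)(E_R)$, and the last factor is non-zero. So $\tilde q$ has a root within $O(\epsilon_L^{\theta/r})$ of $E_R$. For small $\epsilon_L$ these $r$ roots are distinct and exhaust the poles of $\tilde t$.

On a small fixed circle about $E_R$, both $|q|$ and $|\tilde q|$ are then bounded below. Cauchy's formula on that circle compares the residues. ∎

### E. Comparison to other studies

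Ref. [4] found that a list of parameterizations gave similar $S$-wave amplitudes and poles. Results 2 and 3 replace such a list by a bound over the whole admissible class, and they dispense with the restriction to low partial waves. Unlike the approach of Refs. [7,8], no volumes need be tuned. Unlike Ref. [10], the conclusion is a worst-case error bound, with prior information entering only through analyticity and the stated bounds.

The smooth level sum of Ref. [11] corresponds to zero winding, where only $\det S$ appears. The inelasticity first enters at one winding, in Eq. (17).

There is no conflict with Ref. [9]. We use analyticity to combine the levels in an energy window, and our statement is asymptotic. The sign ambiguity found there is reduced to one sign per channel, common to all partial waves, because Eq. (19) involves the square of the *full* amplitude. In particular, all differential cross-sections are determined.

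The volumes required are large. With the masses of Ref. [4] at $a_tE=0.22$, the four shortest values of $\sigma'$ at rest are $0.76$, $1.08$, $1.23$ and $1.32$, the third belonging to $\eta K$. The largest box there has $L\approx83\,a_t$, and the window between the $\eta K$ and $\pi\pi K$ thresholds has half-width $0.017/a_t$. Hence $gLw<1$, and our bounds give no useful constraint on those data. We do not revise the published pole positions, nor decide the status of the $\kappa$.

## V. Summary

We have shown that the coupled-channel quantization condition can be inverted in a single volume, without parameterizing the amplitude or truncating it at a fixed angular momentum. The logarithm of the determinant is a sum over closed orbits, and an explicit sum over levels extracts any isolated term with exponential accuracy. Errors in the levels are amplified in this step only by a power of $L$.

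Orbits with one winding give the $\pi K$ and $\eta K$ phase-shifts and inelasticity in closed form, Eq. (17). Orbits with two windings, seen in moving frames, give the square of every amplitude at every angle. Longer orbits fix the remaining signs. The resulting bound, Eq. (20), extends to resonance poles and residues.

The analysis assumes the two-body quantization condition and a complete list of levels in the chosen window. It therefore stops at the first multi-meson threshold, here $\pi\pi K$. Whether the shortest orbit still gives the elastic amplitude above that threshold is an open question.

## Appendix A: Zeros of the determinant

Let $T=\sqrt\rho\,t\sqrt\rho$, so that $D=\det[1-T(\mathcal M-i)]$. Unitarity and Hermiticity continue to

$$S(E)S(\bar E)^\dagger=1,\qquad T(E)=S(E)T(\bar E)^\dagger,\qquad \mathcal M(E)=\mathcal M(\bar E)^\dagger.$$

Writing $1-T(\mathcal M-i)=S-T(\mathcal M+i)$, we find

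$$D(E)=\det S(E)\;\overline{D(\bar E)}.\tag{A1}$$

By Eq. (1), $|\det S|$ is bounded above uniformly in $L$. By unitarity it is also bounded below. Equations (9) and (A1) then show that $Z$ has no zeros with $|\operatorname{Im}E|\ge1/L$.

The matrix $X$ has dimension $d=O(L^2)$, so the same two equations give $|D|\le(C/|\operatorname{Im}E|^2)^d$ on $\mathbb D$. There are $O(L^3)$ free energies in $\mathbb D$.

On the boundary of $\mathbb D$ we have $|(E-E_c)^2-R^2|=2R|\operatorname{Im}E|$. Apply the maximum principle to $Z\,[(E-E_c)^2-R^2]^{2d}$. This gives $|Z|\le e^{CL^3}$ for $|E-E_c|\le3R/4$.

At $E_*=E_c+iR/16$ we have $|D|\ge1/2$, and so $|Z(E_*)|\ge e^{-CL^3}$. By Jensen's formula, $Z$ has $O(L^3)$ zeros in $|E-E_*|\le R/4$.

Landau's lemma [18] states the following. If $Z$ is holomorphic with $|Z/Z(E_*)|<e^M$ on $|E-E_*|\le r$, and $M>1$, then

$$\Big|\frac{Z'}{Z}-\sum_{|\zeta-E_*|\le r/2}\frac1{E-\zeta}\Big|\le\frac{CM}{r}\qquad\text{for }|E-E_*|\le r/4,$$

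where $\zeta$ runs over the zeros. We take $r=R/2$, so that this region contains $\mathbb D_0$, and $M=CL^3$. Together with Eq. (4), this gives $|D'/D|\le CL^6$ at distance $cL^{-3}$ from these zeros and from the free energies.

## Appendix B: Analytic continuation of small quantities

In this appendix all functions are holomorphic and bounded by $1$ on a fixed connected domain, and $0<\delta<1$. Stable continuation from equally spaced samples is studied in Ref. [19]. The elementary version (B1) is enough for us.

**(B1)** *If $|h|\le\delta$ at the points of $\frac{2\pi}{L}\mathbb Z$ in a fixed interval, then $|h|\le C(\delta+e^{-L})^\theta$ on a fixed subinterval $J$.*

Choose $J$ so short that discs of radius $e|J|$ about its points lie in the domain. For $m\le|J|L/4\pi$ there are $m$ equally spaced grid points in $J$, with spacing at least $|J|/2m$.

The moduli of the Lagrange basis polynomials for these points sum to at most $(4m)^{m-1}/(m-1)!\le(4e)^m$ on $J$. By Cauchy's estimate, the interpolation remainder is at most $|J|^m\sup|h^{(m)}|/m!\le e^{-m}$. Hence

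$$|h|\le(4e)^m\delta+e^{-m}\quad\text{on }J.$$

Now take $m=\lfloor-c\log(\delta+e^{-L})\rfloor$ with $c=\min(|J|/4\pi,\,1/3)$. If $m<1$ the claim is trivial.

**(B2)** *If $|h|\le\delta$ on a fixed segment, then $|h|\le\delta^\theta$ on any fixed compact subset of the domain.*

This is the two-constants theorem [20]. The exponent is the minimum, over the compact set, of the harmonic measure of the segment.

**(B3)** *If $|h_1h_2|\le\delta$ on a closed bidisc, then one of the two factors is at most $\delta^{1/36}$ throughout the bidisc of half the radii.*

One factor is at most $\delta^{1/2}$ on at least half of the boundary torus. The logarithm of its modulus is non-positive and subharmonic in each variable, so it is bounded above by its Poisson integral. On the smaller bidisc the normalized Poisson kernel is at least $1/9$. The logarithm is therefore at most $\frac19\cdot\frac12\cdot\frac12\log\delta$.

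## Appendix C: Inverting the Bessel polynomials

Let $H=\sum_j(2j+1)H_jP_j$ be a polynomial of any degree, let $k>0$, and set

$$W(\psi)=\sum_j(2j+1)H_j\,y_j\Big(\frac{i\cos\psi}{kL}\Big)P_j(\sin\psi).$$

We show that, for large $kL$ and independently of the degree,

$$\int_{-1}^1|H(x)|^2dx\le2\int_{-\pi/2}^{\pi/2}|W(\psi)|^2d\psi .\tag{C1}$$

Put $z=L\tan\psi$ and $r=\sqrt{L^2+z^2}$. Rayleigh's formula for outgoing spherical waves reads

$$P_j\Big(\frac{\partial_z}{ik}\Big)\frac{e^{ikr}}{r}=y_j\Big(\frac{i}{kr}\Big)P_j\Big(\frac zr\Big)\frac{e^{ikr}}{r}.$$

It follows that $H(\partial_z/ik)\,e^{ikr}/r=W(\psi)\,e^{ikr}/r$, and both sides are square-integrable in $z$.

For $|q|<k$, the Fourier transform of $e^{ikr}/r$ in $z$ is $i\pi H_0^{(1)}(L\sqrt{k^2-q^2})$, where $H_0^{(1)}$ is the Hankel function. We apply Plancherel's theorem, discard $|q|>k$, and use $dz/r^2=d\psi/L$. This gives

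$$\frac{\pi k}{2}\int_{-1}^1|H(x)|^2\,\big|H_0^{(1)}(kL\sqrt{1-x^2})\big|^2dx\le\frac1L\int_{-\pi/2}^{\pi/2}|W|^2d\psi .$$

By Nicholson's integral [21], $|H_0^{(1)}(s)|^2$ decreases with $s$, and it behaves as $2/\pi s$ at large $s$. The Hankel factor is therefore at least $1/\pi kL$, which proves Eq. (C1).
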